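\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Galois subfields of the BM and GGS function fields]{Isomorphisms between Galois subfields of the BM and GGS maximal function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

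\begin{abstract}
Beelen, Drue, Montanucci and Zini computed the automorphism groups of two families of subfields of the BM function field and separated them from their GGS analogues. We study the same problem for arbitrary Galois subfields $F$ of the two function fields. Let $F_0$ be the intersection of $F$ with the Hermitian subfield $\cH_q$, where $q>3$, and assume, as they do, that $[F:F_0]$ does not divide $q^2-q+1$. If $F_0$ is not rational, we prove that every isomorphism from $F$ onto a Galois subfield of either function field is induced by an automorphism of the ambient field. Apart from finitely many fields, the same holds whenever $[\cH_q:F_0]<q^2$, and this bound is sharp. For a fixed odd $q$, it holds for all but finitely many non-rational $F$.
\end{abstract}

\maketitle

\section{Introduction}

Maximal function fields are those whose number of rational places reaches the Hasse--Weil upper bound. Since maximality passes to subfields, one such field with many automorphisms produces many others. Their genera can be found by ramification theory. It is harder to tell which of them are isomorphic, and whether they have automorphisms that are not inherited from the ambient field.

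Let $q=p^a$ with $p$ prime, let $n\ge5$ be odd, and put $m=(q^n+1)/(q+1)$. We work over $\K=\overline{\FF}_p$. The GK function field \cite{GK} has two $\FF_{q^{2n}}$-maximal generalizations $\K(x,y,z)$, the GGS function field \cite{GGS} and the BM function field \cite{BM}:
\begin{align*}
\cC_n&:\quad y^{q+1}=x^q+x, & z^m&=y^{q^2}-y,\\
\tilde\cC_n&:\quad y^{q+1}=x^{q+1}-1, & z^m&=y\,(x^{q^2}-x)/(x^{q+1}-1).
\end{align*}
In both, $\K(x,y)$ is the Hermitian function field $\cH=\cH_q$. A \emph{Galois subfield} is the fixed field $F=\Fix(H)$ of a subgroup $H$ of the automorphism group $A$ of $\cC_n$ or $\tilde\cC_n$. We write
\[
F_0=F\cap\cH,\qquad M=[F:F_0],\qquad h=[\cH:F_0].
\]

Genera of Galois subfields were computed in \cite{ABB,BM2}. Tafazolian, Teher\'an-Herrera and Torres \cite{TTT} introduced subfields $\mathcal Y_{n,s}$ and $\mathcal X_{a,b,n,s}$ of $\cC_n$, whose automorphism groups were found in \cite{MTZ}. Beelen, Drue, Montanucci and Zini \cite{BDMZ} constructed analogues $\tilde{\mathcal Y}_{n,s}$ and $\tilde{\mathcal X}_{a,b,n,s}$ in $\tilde\cC_n$ and computed their automorphism groups. They deduced that corresponding fields are isomorphic only if $m/s$ divides $q^2-q+1$. In all these fields $M=m/s$, and $h=1$ or $h=p^b$ with $b\mid a$. For the Hermitian and GK function fields, Ma and Wang \cite[Corollary 7.7 and Proposition 21.2]{MW} recently proved that separable covers between quotients lift, in a range which in our notation is $h\le q/3$.

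Call $F$ \emph{rigid} if, for every $\K$-isomorphism $\sigma$ from $F$ onto a Galois subfield $F'$ of $\cC_n$ or $\tilde\cC_n$, the two subfields have the same ambient field and $\sigma$ is the restriction of an element of $A$. If $F=\Fix(H)$ is rigid, then
\begin{itemize}
\item $\Aut(F)=N_A(H)/H$;
\item $F\cong\Fix(H')$ with $H'\le A$ only if $H'$ is conjugate to $H$;
\item $F$ is isomorphic to no Galois subfield of the other ambient field.
\end{itemize}
The results of \cite{BDMZ} suggest a question: \emph{is every non-rational Galois subfield with $M\nmid q^2-q+1$ rigid?} The answer is no, but the exceptions are confined to a narrow range.

\begin{theorem}\label{main}
There is an absolute constant $q_0$ with the following property. Let $q>3$, and let $F$ be a non-rational Galois subfield of $\cC_n$ or $\tilde\cC_n$ with $M\nmid q^2-q+1$. Then $F$ is rigid in each of the following cases:
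\begin{enumerate}
\item[(i)] $F_0$ is not rational;
\item[(ii)] $h<q^2$ and $q\ge q_0$;
\item[(iii)] $M>2q^{10}$, and either $h<q^2$ or $M-1$ is not a power of $p$.
\end{enumerate}
\end{theorem}

As $M$ is odd, the last condition in (iii) is automatic for odd $q$.

\begin{corollary}\label{cor}
\textup{(a)} As $q>3$ and $n$ vary, all Galois subfields with $M\nmid q^2-q+1$ and $h<q^2$ are rigid, apart from finitely many isomorphism classes.

\textup{(b)} If $q\ge q_0$, every Galois subfield of genus at least $q^n/2$ is rigid.
\end{corollary}

For infinitely many $q$ there is a non-rigid field with $M\nmid q^2-q+1$ and $h=q^2$, so the bound in (ii) is sharp. We do not classify the non-rigid fields, and we have not computed $q_0$. We also leave out $q\le3$. Thus the results of \cite{BDMZ} for $q\le 3$, and for finitely many fields with $b=a$, are not recovered here.

Section \ref{prel} collects background. In Section \ref{compare} we use a Wronskian, in the manner of St\"ohr and Voloch \cite{SV}, to recover the ramification of $\cH/F_0$ from that of $F/F_0$. Section \ref{lift} lifts the isomorphisms that respect $F_0$, and Section \ref{aut} shows that all isomorphisms do. Section \ref{examples} gives the counterexamples.

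\section{Preliminary results}\label{prel}

From now on $q>3$. A tame place may be unramified.

\subsection{The Hermitian function field}
Let $S$ be the set of the $q^3+1$ places of $\cH$ that are $\FF_{q^2}$-rational; we also write $S$ for their sum. The following facts are standard, see \cite{GSX,HKT}.

The stabilizer in $\Aut(\cH)=\PGU(3,q)$ of a place of $S$ is $Q\rtimes\FF_{q^2}^*$, with $|Q|=q^3$. The group $Z=Z(Q)=[Q,Q]$ has order $q$ and contains all involutions of $Q$. The $i$-th ramification group is $Q$ for $i=1$, is $Z$ for $2\le i\le q+1$, and is trivial for larger $i$. On $Q/Z\cong\FF_{q^2}$ the commutator is $(\lambda,\mu)\mapsto\lambda^q\mu-\lambda\mu^q$. The group $\FF_{q^2}^*$ acts on $Q/Z$ by multiplication and on $Z$ through the norm. The difference of two distinct places of $S$ has order $q+1$ in the class group.

By a \emph{full group} we mean a conjugate of $Z$ (elations) or of the subgroup of order $q+1$ of $\FF_{q^2}^*$ (homologies). Its fixed field is rational, and $S$ maps onto $\PP^1(\FF_{q^2})$. In the homology case the $q+1$ places on the axis map onto a \emph{subline}, that is, a projective image of $\PP^1(\FF_q)$, and the normalizer induces the stabilizer $\PGL(2,q)$ of this subline. Distinct full groups intersect trivially.

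\subsection{The GGS and BM function fields}
Both fields have the form $\cH(z)$ with $z^m=u$ and
\[
(u)=S-(q^2-q+1)L,
\]
where $L$ is cut out by a line. For $\cC_n$ the line is a tangent and $L=(q+1)P_\infty$. For $\tilde\cC_n$ it is a secant and $L$ is a sum of $q+1$ distinct places of $S$.

By \cite{GMP,GOS,BM}, the group $A$ consists of all extensions to $\cH(z)$ of the elements of the stabilizer $\bar A$ of $L$ in $\PGU(3,q)$. It multiplies $z$ by constants, and $C_m=\mathrm{Gal}(\cH(z)/\cH)$ is central. The group $\bar A$ is semiregular outside $S$. Let $U\le\bar A$ be the subgroup fixing $u$; its fixed field in $\cH$ is $\K(u)$. In the tangent case $U=Q$. In the secant case $U=\SL(2,q)$, the $p$-elements of $\bar A$ are elations, and the center of $\bar A$ is the full group $D_L$ of homologies with axis $L$. Moreover $\bar A/D_L=\PGL(2,q)$, and $U$ acts regularly on the places of $S$ off $L$.

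\begin{lemma}\label{group}
Let $R\le\bar A$ be normalized by $U$, with $U\not\le R$. In the tangent case $R\le Z$ or $Z\le R<U$. In the secant case $R\le D_L$.
\end{lemma}

\begin{proof}
In the tangent case, the commutators of $U$ with an element outside $U$ cover $U/Z$ and so generate $U$. Those with an element of $U\setminus Z$ fill $Z$. In the secant case, the image of $R$ in $\PGL(2,q)$ is trivial or contains $\PSL(2,q)$. The latter gives $U=[U,U]\le[RD_L,RD_L]\le R$.
\end{proof}

\subsection{Ramification in Galois subfields}
Maximal function fields have $p$-rank zero. Hence a nontrivial $p$-group of automorphisms fixes exactly one place, and by Sylow's theorem a finite group has at most one wild orbit; see \cite[Lemma 11.129]{HKT}.

For a Galois extension of $F_0$ and a place $P$ of $F_0$, let $e(P)$ be the ramification index and $\delta(P)$ the different exponent. Put
\[
d=\frac\delta e,\qquad f=1-\frac1e,\qquad w=\theta d+f,\qquad\text{where }\ \theta=\frac{q^2-q+1}{q-2}>q+1 .
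\]
Let $\bar H$ be the image of $H$ in $\bar A$, so $|\bar H|=h$. Let $g$ be the genus of $F_0$ and $T$ the set of its places below $S$. For $\cH/F_0$, the Hurwitz formula and a count of $S$ give
\begin{equation}\label{sums}
\sum d=\frac{q^2-q-2}h-(2g-2),\qquad \sum f=|T|-\frac{q^3+1}h .
\end{equation}
Therefore
\begin{equation}\label{E}
\sum w=|T|-\theta(2g-2),\qquad 2g-2+|T|\le\frac{(q^2-1)(q+1)}h,
\end{equation}
with equality on the right if $p\nmid h$. At a tame place $w=(\theta+1)f$, and $\theta+1=(q^2-1)/(q-2)$. At a wild place $\delta\ge e+1$, so $w>\theta+1$. Since $\theta\ge13/2$, we get
\begin{equation}\label{Tbig}
|T|\ge\max\{4,\,13(g-1)\}\qquad\text{if }g\ge1 .
\end{equation}
We also have
\begin{equation}\label{Trat}
|T|\ge q+2\qquad\text{if $g=0$ and $h<q^2$.}
\end{equation}
Indeed, at least $(q^3-q)/h\ge q$ places of $T$ are not below $L$. Equality $|T|=q+1$ would make $\cH/F_0$ a tame extension of a rational field with only one ramified place.

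Suppose $M>1$. Then $M$ is odd and $(-q)^n\equiv1\pmod M$, so
\begin{equation}\label{odd}
\gcd(M,q^2-q)=1,\qquad\text{and $-1$ is not a power of $-q$ modulo $M$.}
\end{equation}
Put $\zeta=z^{m/M}$, so that $\zeta^M=u$ and $F\cH=\cH(\zeta)$. The cyclic group $C=\mathrm{Gal}(F/F_0)\cong\mathrm{Gal}(\cH(\zeta)/\cH)$ acts on $\zeta$ by a faithful character $\chi$. The extension $F/F_0$ is totally ramified over $T$ and unramified elsewhere, so we also regard $T$ as a set of places of $F$. For $P\in T$ below $\tilde P\in S$, let $\ord_Pu=v_{\tilde P}(u)/e(P)$.

\begin{lemma}\label{weights}
Let $\chi_P$ be the character of $C$ on the cotangent space of $F$ at $P\in T$. Then $e(P)$ is prime to $M$, and $\chi=\chi_P^{\ord_Pu}$.
\end{lemma}

\begin{proof}
If $\psi$ is the cotangent character of $\cH(\zeta)$ above $\tilde P$, then $\chi_P=\psi^{e(P)}$ and $\chi=\psi^{v_{\tilde P}(u)}$. Both $\psi$ and $\chi_P$ are faithful.
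\end{proof}

\section{Comparing two Galois covers}\label{compare}

In this section and the next, $F$ is as in Theorem \ref{main}, and $\sigma$ is an isomorphism from $F$ onto a Galois subfield $F'$ of either ambient field \emph{such that $\sigma(F_0)=F_0'$}. We identify the two fields by $\sigma$ and use the indices $1$ and $2$ for the two presentations. They share $M$, $C$ and $T$. By Lemma \ref{weights} there is a unit $\varepsilon$ modulo $M$ with
\begin{equation}\label{cong}
\ord_Pu_1\equiv\varepsilon\ord_Pu_2\pmod M\qquad\text{for all }P\in T .
\end{equation}

\subsection{A Wronskian}
We use Galois extensions $E/F_0$ of two kinds. A \emph{Hermitian cover} is $E=\cH$, written as $y^{q+1}=x^q+x$. A \emph{rational cover} is the fixed field $E=\K(y)$ of a full group normal in $\bar H$, with $y$ defined over $\FF_{q^2}$. In both cases put
\[
v=1/(y^{q^2}-y).
\]
Then $v$ has simple poles at the affine rational places. At every non-rational place, $v$ is regular and $dv$ does not vanish.

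Every translate of $v$ under $\PGU(3,q)$, respectively $\PGL(2,q^2)$, has the form $\lambda^qv+\mu^q$ with $\lambda,\mu\in E$. Indeed, the stabilizer of the place at infinity multiplies $v$ by constants. The maps $(x,y)\mapsto(1/x,y/x)$ and $y\mapsto1/y$ send $v$ to
\[
-x^{2q^2-q}v+x^{q^2-q}y^q\qquad\text{and}\qquad -y^{2q^2}v+y^{q^2},
\]
respectively. Let $D_t^{(j)}$ be the Hasse derivatives with respect to a separating element $t\in F_0$. For $j<q$ they are linear over $q$-th powers. Hence
\[
\Lambda_j=D^{(j)}_tv\big/D^{(1)}_tv\qquad(1\le j<q)
\]
is unchanged when $v$ is replaced by a translate. In particular $\Lambda_j\in F_0$.

Let $P\in T$, and let $J=J_0\ge J_1\ge\cdots$ be the ramification groups at a place of $E$ above $P$. Let $\beta$ be the last index with $J_\beta\ne1$, with $\beta=0$ if $P$ is tame. Put
\begin{equation}\label{gamma}
\gamma(P)=\frac{\delta+\beta+1}e=\frac1e\sum_{i=0}^\beta|J_i|,\qquad\text{so that}\qquad d\ge\Bigl(1-\frac1{|J_\beta|}\Bigr)\gamma .
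\end{equation}
Thus $\gamma=1$ at tame places and $\gamma>1$ at wild ones. In the wild case take a local parameter $\xi$ of $E$ and write $\rho(\xi)=\xi+a_\rho\xi^{\beta+1}+\cdots$ for $\rho\in J_\beta$. The polynomial $\Pi(X)=\prod_{\rho\in J_\beta}(X+a_\rho)$ is additive and separable. Let $j_0\le|J_\beta|$ be the least exponent greater than $1$ occurring in it.

\begin{lemma}\label{local}
If $t$ is a local parameter at $P$, then $v_P(\Lambda_j)\ge-(j-1)\gamma(P)$ for $j<q$. Equality holds if $P$ is wild and $j=j_0$.
\end{lemma}

\begin{proof}
Choose the translate $v$ so that $\xi=1/v$ is a local parameter, and write $t=t(\xi)$. By Weierstrass preparation, $t(\xi')-t(\xi)$ is a unit of $\K[[\xi,\xi']]$ times $\prod_{\rho\in J}(\xi'-\rho(\xi))$. Substituting $1/\xi'=v+v\xi^\beta X$ gives
\[
t(\xi')-t(\xi)=\xi^{\delta+\beta+1}R(X),\qquad R\in X\,\K[[\xi]][[X]].
\]
The linear coefficient of $R$ is a unit. In the wild case, $R$ reduces modulo $\xi$ to a nonzero multiple of $\Pi$. Let $\sum c_jX^j$ be the compositional inverse of $R$. Then all $c_j$ lie in $\K[[\xi]]$, and $c_1$ is a unit, as is $c_{j_0}$ in the wild case. Taylor's formula gives $D^{(j)}_tv=v\xi^\beta c_j\xi^{-je\gamma}$. Hence $\Lambda_j=(c_j/c_1)\xi^{-(j-1)e\gamma}$.
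\end{proof}

Now choose a cover $E_i/F_0$ for each presentation. Let $B_i\subseteq T$ be its set of ramified places, and let $B=B_1\cup B_2$. Let $r$ be the least $j<q$ with $\Lambda_{1,j}\ne\Lambda_{2,j}$, and put $r=q$ if there is none.

If $r<q$, then $0,1,r$ is the order sequence of $(1,v_1,v_2)$ on $E_1E_2$. We use three facts from \cite[Section 1]{SV}. The order sequence does not depend on $t$. By the $p$-adic criterion, $r=2$ or $r$ is a power of $p$. Finally, the Wronskian of orders $0,1,r$, multiplied by $dt^{r+1}$, does not depend on $t$, and it is multiplied by $\varphi^3$ when the three functions are multiplied by $\varphi$.

If $r$ is a power of $p$, then $D^{(j)}_{v_2}D^{(1)}_{v_2}v_1=(j+1)D_{v_2}^{(j+1)}v_1=0$ for $0<j<r$. Hence, for any choice of translates,
\begin{equation}\label{power}
dv_1/dv_2\ \text{ is an $r$-th power.}
\end{equation}
Taking translates with simple poles above $P$ and comparing orders, we get in this case
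\begin{equation}\label{tame}
e_1(P)\equiv e_2(P)\pmod r\qquad\text{if $P$ is tame in both covers.}
\end{equation}
Lemma \ref{local} also shows that
\begin{equation}\label{wild}
\gamma_1(P)\le\gamma_2(P)\qquad\text{if $P$ is wild in $E_1$ and its $j_0$ is less than $r$.}
\end{equation}

\begin{lemma}\label{wronski}
Suppose $r<q$, and put $\gamma=\max(\gamma_1,\gamma_2)$. Then
\begin{equation}\label{W}
|T|-(r-1)(2g-2)\le\sum_{P\in B}\bigl(1+(r-1)\gamma(P)\bigr).
\end{equation}
If $r$ is a power of $p$, and either $r>2$ or both covers are Hermitian, then on $B$
\begin{equation}\label{cost}
1+(r-1)\gamma\le(r+\tfrac12)(d_1+d_2)+\tfrac12(f_1+f_2).
\end{equation}
\end{lemma}

\begin{proof}
Dividing the Wronskian by $dv_1\,dv_2$ shows that $\Psi=(\Lambda_{2,r}-\Lambda_{1,r})\,dt^{r-1}$ is a nonzero $(r-1)$-fold differential of $F_0$, independent of $t$. It is regular outside $T$. At $P\in T\setminus B$ take a local parameter $t$ and translates $v_i$ with simple poles. The Wronskian of $(t,tv_1,tv_2)$ is regular, so $v_P(\Psi)\ge-3+4=1$. On $B$ apply Lemma \ref{local}. Since $\deg\Psi=(r-1)(2g-2)$, we get \eqref{W}.

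If $P\in B$ is tame in both covers, \eqref{cost} says $r\le(r+1)(f_1+f_2)$. This holds because either both $e_i$ exceed $1$, or one of them exceeds $r$ by \eqref{tame}. Now let $\gamma=\gamma_1>1$, and take $J_\beta$ in $E_1$. If $|J_\beta|\ge r$, then $(r-1)\gamma\le rd_1$ by \eqref{gamma}, and $d_1+f_1\ge2$ because $\delta_1\ge e_1+1$. If $|J_\beta|<r$, then $\gamma_2=\gamma_1$ by \eqref{wild}, so $d_1+d_2\ge\gamma$. In both cases \eqref{cost} follows.
\end{proof}

We write $X^+=\max(X,0)$.

\begin{lemma}\label{kappa}
Assume \textup{(i)} or \textup{(ii)}. Suppose that both covers are Hermitian, $r$ is a power of $p$, and $|T|>2g+2$. If $e_1\ne e_2$, then
\[
r\,|T\setminus B|\le(q-2)\sum(w_1-w_2)^+=(q-2)\sum(w_2-w_1)^+ .
\]
\end{lemma}

\begin{proof}
Each cover gives $F_0$ an $\FF_{q^2}$-structure in which all places of $T$ are rational. The two Frobenius maps differ by an automorphism fixing more than $2g+2$ places, so the structures agree.

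On $\cH$ consider the higher differential
\[
\tau=v^{2-q}\,d(1/v)^{q^2-q+1}=-v^{-q}\,d(1/v)^{q^2-q}\,dv .
\]
Its divisor is $(q-2)S$. At a pole of $v$, its leading coefficient in any $\FF_{q^2}$-rational local parameter is $c^{q^2-1}=1$, where $c\in\FF_{q^2}^*$ is the leading coefficient of $1/v$. Hence $\tau$ equals all its translates, and each cover gives a higher differential $\tau_i$ of $F_0$, with $v_P(\tau_i)=(q-2)(1-w_i(P))$ on $T$.

The function $\tau_1/\tau_2$ takes the value $1$ on $T\setminus B$, and it is an $r$-th power by \eqref{power}. If it is not constant, computing its degree gives the claim.

Otherwise $w_1=w_2$. Then the covers have the same tame places, with the same indices. Suppose there is a wild place, with $\nu_i\le q+1$ places above it in $E_i$. By \eqref{sums},
\[
(q^3+1-\nu_1)/h_1=(q^3+1-\nu_2)/h_2 .
\]
Here $h_1\le q^2-2$: in case (i) because $\sum d_1\ge1$, and in case (ii) because $p\mid h_1$. Thus $|h_1-h_2|\le h_1q/(q^3-q)<1$. So $h_1=h_2$ and $\nu_1=\nu_2$, and $e_1=e_2$ everywhere.
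\end{proof}

\subsection{The case of positive genus}

\begin{proposition}\label{positive}
If $g\ge1$, the two Hermitian covers satisfy $e_1=e_2$.
\end{proposition}

\begin{proof}
\textbf{Step 1: $r=q$.} Suppose $r<q$. We claim that $1+(r-1)\gamma\le(w_1+w_2)/2$ on $B$. If $r$ is a power of $p$, this follows from \eqref{cost}, with strict inequality, since $2r+1\le q+1<\theta$. Otherwise $r=2$, $p$ is odd and $\theta\ge7$. At a wild place, $1+\gamma<2\gamma\le3(d_1+d_2)$ by \eqref{gamma}. At a place tame in both covers the claim reads $4\le(\theta+1)(f_1+f_2)$. This holds, with equality only if $q=5$ and $\{e_1,e_2\}=\{1,2\}$.

Now \eqref{W} and \eqref{E} force $g=1$, $B\neq\emptyset$, and equality on all of $B$. So $q=5$, the sets $B_i$ are disjoint, and all their indices are $2$. Both lines are secants, for a tangent would give $h_i=2$ and $g=4$. By \eqref{sums} and \eqref{E}, $|B_i|=|T|/4$, and at most $6/h_i=|T|/24$ unramified places lie below $L_i$. So some place has $\ord u_1=\ord u_2=1$, and $\varepsilon=1$. At a place of $B_1$, \eqref{cong} gives $\alpha\equiv2\alpha'$ with $\alpha,\alpha'\in\{1,-20\}$. Hence $M=11$ or $M=41$. In both cases $-5$ has even order modulo $M$, a contradiction.

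\textbf{Step 2.} If $|T|\le2g+2$, then \eqref{E} gives $q=5$ and $g=1$, and each cover has a single ramified place, of index $2$. The two places coincide by \eqref{tame}.

So let $|T|>2g+2$, and suppose $e_1\ne e_2$. On $B_i$ we have $(q-2)w_i\ge(q^2-1)/2\ge q$. Lemma \ref{kappa} and \eqref{E} then give
\[
q\,|T\setminus B|\le(q-2)\sum\bigl(w_1-\min(w_1,w_2)\bigr)\le(q-2)|T|-q\,|B_1\cap B_2| .
\]
Therefore $|B_1\setminus B_2|+|B_2\setminus B_1|\ge2|T|/q$. By \eqref{tame}, a place of $B_1\setminus B_2$ is wild or has $e_1\ge q+1$, so $(q-2)w_1\ge q^2-q$ there. Hence $|B_1\setminus B_2|\le(q-2)|T|/(q^2-q)<|T|/q$. The same holds for $B_2\setminus B_1$, a contradiction.
\end{proof}

\subsection{The case of genus zero}
Assume (ii) and $g=0$. By \eqref{Trat} and \eqref{E}, $|T|\ge q+2$ and $h_i<(q+1)^2$. A full group contained in $\bar H_i$ is then normal in it. Indeed, two full homology groups generate a group of order at least $(q+1)^2$, and two full elation groups in $\bar A$ generate $\SL(2,q)$. Let $E_i$ be a rational cover if $\bar H_i$ contains a full group, and the Hermitian cover otherwise.

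For a rational cover with Galois group $\Gamma$ we have
\begin{equation}\label{line}
\sum d=2-\frac2{|\Gamma|},\qquad\sum f=|T|-\frac{q^2+1}{|\Gamma|}.
\end{equation}
It follows that $|T|-2\le(q^2-1)/|\Gamma|$, so $|\Gamma|<q$.

\begin{proposition}\label{zero}
If $q_0$ is large enough, then $E_1$ and $E_2$ are of the same kind and $e_1=e_2$.
\end{proposition}

\begin{proof}
All implied constants are absolute, and $o(\cdot)$ refers to $q\to\infty$. Put $\lambda=|T|/q>1$. By \eqref{sums}, a Hermitian cover has $\sum d=2+(1+o(1))\lambda$. So for either kind $\sum d_i=O(\lambda)$ and $|B|=O(\lambda)$. Since $\gamma\le2(d_1+d_2)$ on $B$, \eqref{W} gives $r\gg q$. Thus $r$ is a power of $p$, and $q=\mu r$ with $\mu=O(1)$.

\textbf{Step 1.} \emph{If $E_1$ is Hermitian, then $\sum'(d_1-d_2)^+=o(\lambda)$, where $\sum'$ omits the place, if there is one, that is wild in both covers with $\gamma_1\le\gamma_2$.}

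Let $P$ be tame in $E_1$ with $d_1>d_2$. Then it is tame in $E_2$, and $e_1=e_2+jr$ with $j\ge1$. The integer $e_2(q^2-1)/e_1$ is congruent to $-1$ modulo $r$. Hence $e_1=O(qe_2)$ and $j=O(e_2)$. Modulo $e_1$ we have $jq\equiv-\mu e_2$ and $q^2\equiv1$, so $e_1$ divides $\mu^2e_2^2-j^2$. This integer is not zero, as otherwise $e_1=(q+1)e_2$ and $\bar H_1$ would contain a full group. So $r<e_1=O(e_2^2)$, and $d_1-d_2<1/e_2=O(q^{-1/2})$. These places contribute $o(\lambda)$ in total.

Let $P$ be wild in $E_1$, with inertia group $J$. Suppose first that $J\cap Z\ne1$. Then $J_\beta=J\cap Z\neq Z$. The elation $x\mapsto x+c$ sends $\xi=y/x$ to $\xi-c\,\xi^{q+2}+\cdots$. So, after scaling, the roots of $\Pi$ form a proper subgroup of $\FF_q$, and $\Pi^*\circ\Pi=X^q-X$ for an additive polynomial $\Pi^*$ of degree greater than $1$. The lowest nonlinear terms of $\Pi$ and $\Pi^*$ must have the same degree in order to cancel. Hence $j_0\le\sqrt q<r$, and $P$ is the omitted place by \eqref{wild}.

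Suppose next that $J\cap Z=1$. Then $L_1$ is a tangent and $\bar H_1=V\rtimes C_c$, where $c\mid q^2-1$ and $V$ embeds in $Q/Z$. As $V$ is abelian, $|V|\le q$. Also $d_1<\gamma_1=1+1/c$. If $h_1\le q^{7/4}$, then $\lambda\ge q^{1/4}$ and $d_1=o(\lambda)$. Otherwise $c>q^{3/4}$. The $c$-th roots of unity generate a subfield of $\FF_{q^2}$ over which $V$ is a vector space, and by its size this subfield is $\FF_q$. So $|V|=q$ and $c=(q-1)/k$ with $k<q^{1/4}$.

If $P$ is wild in $E_2$, then $d_1-d_2<1/c$. If it is tame, take $v_1=1/u_1$, which is fixed by $V$, and take $v_2$ with a simple pole. The differential $dv_1$ has order $2q^3+q^2-q-2$ at $P_\infty$, and $\delta_1=qc+q-2$. So $dv_1/dv_2$ lies in an extension that is tame at $P$, and its order, normalized to $F_0$, is
\[
\frac{2q^2+q-2}c+\frac1{e_2}.
\]
By \eqref{power}, $2e_2\equiv c$ and hence $2ke_2\equiv-1\pmod r$. Thus $e_2\gg q^{3/4}$ and $d_1-d_2<1/c+1/e_2=o(1)$.

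\textbf{Step 2: both covers are Hermitian.} If $e_1\ne e_2$, Lemma \ref{kappa} gives $\sum(d_1-d_2)^+\gg\lambda$. By Step 1 there is a common wild place, and $d_1>d_2$ there. By symmetry also $d_2>d_1$ there, a contradiction.

\textbf{Step 3: the covers are of different kinds.} Say $E_1$ is Hermitian. Then $\sum(d_1-d_2)\ge(1-o(1))\lambda$. So the omitted place of Step 1 exists, and at it
\[
(1-o(1))\lambda\le d_1-d_2<\gamma_2-d_2=2/e_2 .
\]
Hence $e_2=p=2$ and $\lambda=1+o(1)$, so $|\Gamma_2|=(1+o(1))q$ by \eqref{line}. The group $\Gamma_2$ fixes no place, so $E_2$ is the fixed field of a homology group and $\Gamma_2\le\PGL(2,q)$. Its Sylow $2$-subgroups have order $2$. By Dickson's classification \cite[Theorem A.8]{HKT} it is dihedral of order $2(q\pm1)/k$, and $k$ is odd. This is incompatible with $|\Gamma_2|=(1+o(1))q$.

\textbf{Step 4: both covers are rational.} If $r<q$, Lemma \ref{wronski} and \eqref{line} give $|T|+2(r-1)<4(r+1)$. So $r=q/2$ and $|T|\le q+5$. Then $|\Gamma_i|=q-j$ with $1\le j\le4$. This order divides $q^2(q^4-1)$, hence $j^2(j^4-1)$, so $j=1$. The indices $e_i$ thus divide $q-1$ and are congruent modulo $q/2$, so they are equal.

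If $r=q$, then $|\Gamma_i|<r$. By \eqref{wild} and \eqref{tame} the covers have the same tame places, with the same indices. If there is a wild place, with $\nu_i<q/2$ places above it, then \eqref{line} gives $(q^2+1-\nu_1)/|\Gamma_1|=(q^2+1-\nu_2)/|\Gamma_2|$. The two orders then differ by less than $1$, and $e_1=e_2$ follows.
\end{proof}

\section{Lifting isomorphisms}\label{lift}

\begin{proposition}\label{divisor}
The fields $F$ and $F'$ have the same ambient field, and $\ord_Pu_1=\ord_Pu_2$ for all $P\in T$.
\end{proposition}

\begin{proof}
By Propositions \ref{positive} and \ref{zero}, one of the following cases occurs.

\textbf{Case 1: two Hermitian covers with $e_1=e_2$.} Then $h_1=h_2=h$. The sum of $h/e(P)$ is $q^3+1$ over $T$, and at most $q+1$ over the places below $L_i$. So some place lies below neither line, and $\varepsilon=1$. Let $L_i(P)\in\{0,1,q+1\}$ be the multiplicity in $L_i$ of a place above $P$. By \eqref{cong},
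\[
M\mid(q^2-q+1)\bigl(L_1(P)-L_2(P)\bigr).
\]
The difference is therefore never $\pm1$ or $\pm q$. This proves the claim unless both lines are tangents, above distinct places $P_1$ and $P_2$.

In that case $P_1$ and $P_2$ are totally ramified in both covers, and $\gcd(h,M)=1$. The functions $\zeta_i^h$ lie in $F$, and $C$ acts on them by the same character. Their quotient lies in $F_0$ and has divisor $\frac{q^3+1}M(P_2-P_1)$. Pulling back to $\cH$ shows that $q+1$ divides $h(q^3+1)/M$. So $M\mid q^2-q+1$, a contradiction.

\textbf{Case 2: two rational covers with $e_1=e_2$.} Then $|\Gamma_1|=|\Gamma_2|$. Put $\alpha_i(P)=e_i(P)\ord_Pu_i$. The table lists the values of $\alpha$ other than $1$, counted on the $q^2+1$ rational places of $E$. The rows give the full group and the line $L$, which it must fix.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l}
1&\text{elations, tangent}&-q^2\text{ once}\\
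2&\text{elations, secant}&1-q\text{ once},\quad q-q^2\text{ once}\\
3&\text{homologies, tangent}&\frac1{q+1}\ (q\text{ times}),\quad\frac{-q^3}{q+1}\text{ once}\\
4&\text{homologies, the axis}&\frac{q-q^2}{q+1}\ (q+1\text{ times})\\
5&\text{homologies, another secant}&\frac1{q+1}\ (q+1\text{ times}),\quad q-q^2\text{ once}
\end{array}
\]
Since $2(q+2)<q^2+1$, we have $\varepsilon=1$ and $\alpha_1\equiv\alpha_2\pmod M$. In rows 3--5, $q+1$ is prime to $M$. By \eqref{odd} and $M\nmid q^2-q+1$, no entry is congruent to $1$, except possibly $\frac{-q^3}{q+1}$. The two entries of row 2 are incongruent, and $\frac1{q+1}$ is congruent to neither $\frac{-q^3}{q+1}$ nor $\frac{q-q^2}{q+1}$. So the residues determine the row, and they determine $\alpha$ in rows 1, 2 and 4.

In rows 3 and 5 it remains to recognize the place $P_L$ below $L$. Suppose $\Gamma\ne1$. In row 3, $\Gamma$ fixes a point of the subline and is semiregular off the subline. So $P_L$ is the only ramified place with $\alpha\not\equiv\frac1{q+1}$. In row 5, $\Gamma$ fixes a point off the subline and is semiregular on it. So $P_L$ is the only ramified place with $\alpha\not\equiv1$. If $\Gamma=1$, we use that three points determine a subline. In row 3, $P_L$ completes the $q$ places with $\alpha\equiv\frac1{q+1}$ to a subline. In row 5, it is the only one of the $q+2$ places with $\alpha\not\equiv1$ whose removal leaves a subline. Hence $\alpha_1=\alpha_2$.

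\textbf{Case 3: $M>2q^{10}$.} We have $U_i\not\le\bar H_i$, since $U_i$ is generated by $p$-elements and $F$ is not contained in the rational field $\K(z)$. Let $k_i=[\bar H_iU_i:U_i]$ and $\varphi_i=u_i^{k_i}$. This is the least positive power of $u_i$ in $F_0$. As $u_i$ has simple zeros, $\varphi_i$ is not a proper power in $F_0$.

We have $|v_P(\varphi_i)|<q^5$. By \eqref{cong}, the $2\times2$ minors of the matrix $(v_P(\varphi_i))$ are divisible by $M$, so they vanish. Thus $\varphi_1$ is a constant times $\varphi_2^{\pm1}$. The proper extension $F_0/\K(\varphi_i)$ is unramified outside $0$ and $\infty$, and tame over $0$. It is wild over $\infty$, for otherwise it would be generated by a root of $\varphi_i$. So the sign is $+$.

The normal closure of this extension has group $\bar H_iU_i/R_i$, where $R_i$ is the core of $\bar H_i$ in $\bar H_iU_i$. By Lemma \ref{group}, this group is solvable exactly in the tangent case, and $R_i$ is semiregular off $L_i$. Hence the normal closure has ramification index $k_i$ over $0$. So the ambient fields agree and $k_1=k_2$.
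\end{proof}

\begin{proposition}\label{lifting}
The isomorphism $\sigma$ is the restriction of an element of $A$.
\end{proposition}

\begin{proof}
Regard $F$ and $F'$ as subfields of their common ambient field, and extend $\sigma$ to an algebraic closure. By Proposition \ref{divisor}, applied to $u^{q^2-1}\in F_0$, the map $\sigma$ multiplies $u$ by a constant.

The normal closure $E$ of $F_0(u)$ over $\Fix(\bar A)$ is the fixed field in $\cH$ of the core $R$ of $\bar H\cap U$ in $\bar A$. As $F$ is not rational, $R\ne U$. By Lemma \ref{group} and the action of $\FF_{q^2}^*$, the group $R$ is $1$ or $Z$ in the tangent case, and $1$ or $\{\pm1\}$ in the secant case. So $E$ is determined by its degree over $\K(u)$, and $\sigma(E)=E$. We claim that $\sigma|_E$ is induced by $\bar A$.

If $R=1$, this holds because $\sigma$ preserves $(u)$. If $R=Z$, then $E=\K(y)$ and $\sigma$ preserves the divisor of $y^{q^2}-y$. So $\sigma(y)=\lambda y+\mu$ with $\lambda,\mu\in\FF_{q^2}$, and $\bar A$ induces all these maps. If $|R|=2$, take $P$ in $L$ and $\varphi\in\cH$ with divisor $L-(q+1)P$. Then $\cH=E(\varphi)$, and $\varphi^2$ has divisor $L-(q+1)P$ on $E$, where we identify the places of $L$ with their restrictions. As $\sigma$ permutes these divisors, $\sigma(\cH)=\cH$, and we conclude as for $R=1$.

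After composing with an element of $A$, we may thus assume that $\sigma$ fixes $E$ and $z$. Since $|R|$ is prime to $m$, the group $H$ contains the lift of $R$ that fixes $z$. Hence $F\subseteq E(z)$, and $\sigma$ is the identity on $F$.
\end{proof}

\section{The full automorphism group}\label{aut}

Let $F$ be as in Theorem \ref{main}. Its genus $g_F$ satisfies
\begin{equation}\label{genus}
2g_F-2=M(2g-2+|T|)-|T|,
\end{equation}
and $g_F\ge2$ in each of the three cases. Put $G=\Aut(F)$ and $N=N_G(C)$. Proposition \ref{lifting} gives $N=N_A(H)/H$. In particular $N$ centralizes $C$ and is semiregular outside $T$, and $\Fix(N)$ is the fixed field in $\cH$ of a subgroup $\bar N\le\bar A$ normalizing $\bar H$.

\begin{proposition}\label{normal}
We have $G=N$.
\end{proposition}

\begin{proof}
Suppose $\nu=[G:N]>1$. For $P\in T$, the stabilizer $G_P$ is a $p$-group $G_P^{(1)}$ extended by a cyclic group of order prime to $p$. Its subgroups of order $M$ are therefore conjugate, and $[G_P:N_P]$ is a power of $p$. By the Frattini argument, two places of $T$ in the same $G$-orbit are in the same $N$-orbit.

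Let $P_1,\dots,P_k$ represent the $N$-orbits on $T$; here $k\ge2$. Let $\Omega_j$ be the $G$-orbit of $P_j$, and put $n_j=|N_{P_j}|\ge M\ge3$. We may assume that $\Omega_2,\dots,\Omega_k$ are tame. Each $\Omega_j$ is the union of $NP_j$ and of regular $N$-orbits. For $j=2$ this gives $\nu\equiv1\pmod{n_2}$, so $\nu\ge4$.

\textbf{Step 1: reduction to two orbits.} If $\Omega_1$ is tame, put $X=\sum_j(1-1/n_j)-2$ and $Y_N=Y_G=0$. Otherwise put $X=\sum_{j\ge2}(1-1/n_j)-1$ and
\[
Y_G=\frac{s_G-1}{|G_{P_1}|},\qquad s_G=\sum_{i\ge1}\bigl(|G_{P_1}^{(i)}|-1\bigr),
\]
and define $Y_N$ likewise. Then $\nu Y_G\ge Y_N$. If $g_N$ is the genus of $\Fix(N)$, the Hurwitz formula gives
\begin{equation}\label{RH}
2g_N+X+Y_N=\frac{2g_F-2}{|N|}=\nu\,\frac{2g_F-2}{|G|}\ge\nu(X+Y_G).
\end{equation}
Hence $(\nu-1)X\le2g_N$, while $X\ge2k/3-2$.

If $g_N\ge1$, then \eqref{Tbig} for $\bar N$ leaves only $g_N=1$, $k=4$ and $n_j=M=3$ for all $j$. This would make $\cH$ an unramified extension of an elliptic field. So $g_N=0$ and $X\le0$. As $g_F\ge2$, the orbit $\Omega_1$ is wild, $k=2$ and $X=-1/n_2$. A third short orbit of $G$, or a non-rational $\Fix(G)$, would add at least $\nu/2$ to the right side of \eqref{RH}, which is impossible. Therefore
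\begin{equation}\label{two}
2g_F-2=|\Omega_1|(s_G-1)-|\Omega_2| .
\end{equation}
Since $k=2$, the group $\bar N$ is transitive on the places of $L$ and on the rest of $S$. So it contains every Sylow $p$-subgroup of $\bar A$, and hence $U$. Thus Lemma \ref{group} applies to $\bar H$, and $P_1$ lies below $L$.

\textbf{Step 2: the secant case.} Here $\bar H\le D_L$, so $H$ is central in $A$. Hence $|N|=q(q^2-1)(q+1)M/h$, $n_1=|N|/(q+1)$ and $n_2=(q+1)M$. It follows that $|\Omega_2|=|\Omega_1|\,|G_{P_1}^{(1)}|\,(q-1)/h$. By \eqref{two} and \eqref{genus}, $|\Omega_1|$ divides
\[
h(2g_F-2)=M(q^2-1)(q+1)-(q^3-q)-h(q+1).
\]
Write $|\Omega_1|=q+1+j|N|$, and suppose $j\ge1$. The displayed number is less than $|N|$ if $h\le q$, and less than $2|N|$ if $h=q+1$. So $h=q+1$ and the number equals $q+1+|N|$. This gives $M(q-1)=q^2+2$, so $q=4$ and $M=6$, whereas $M$ is odd. Hence $j=0$. As in \cite[Section 3]{BDMZ}, the pointwise stabilizer of $\Omega_1$ is now a cyclic normal subgroup of $G$ containing $C$. So $C$ is normal, a contradiction.

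\textbf{Step 3: the tangent case.} Here $\bar H<U$ and $|T|=1+q^3/h$. The integer $n_2$ is the prime-to-$p$ part of $|G_{P_1}|$, so $|\Omega_1|$ divides $|\Omega_2|$ and hence $2g_F-2$. If $Z\le\bar H$, then $g=0$ and $2g_F-2<Mq^3/h\le|N|$. If $\bar H\le Z$, then $\bar N$ contains a full homology group, and \eqref{E} gives $2g_F-2<(q+1)Mq^3/h\le|N|$. In both cases $\Omega_1=\{P_1\}$.

The Sylow $p$-subgroup $U/\bar H$ of $N$, whose fixed field is $\K(\zeta)$, is thus properly contained in that of $G$. So it is normalized by an element inducing a translation $\zeta\mapsto\zeta+c$ with $c\ne0$. We finish with a classical Artin--Schreier computation. The cyclic subextensions of degree $p$ of $F/\K(\zeta)$ are given by $\eta^p-\eta=\alpha\zeta^M$, where $\alpha$ runs over the nonzero elements of an additive subgroup $V\subseteq\FF_{q^2}$ of order $[U:\bar HZ]$. The translation permutes them and preserves leading coefficients. Hence each
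\[
\alpha\bigl((\zeta+c)^M-\zeta^M\bigr),\qquad\alpha\in V,
\]
has the form $\varphi^p-\varphi$ with $\varphi\in\K[\zeta]$.

Write $M-1=p^jl$ with $p\nmid l$. If $l>1$, the term of degree $M-p^j$ is nonzero. Its degree is prime to $p$ and exceeds $M/p$, which is impossible. So $M=p^j+1$, and the condition becomes $\alpha c+\alpha^{p^j}c^{p^{2j}}=0$. Thus all quotients of nonzero elements of $V$ lie in $\FF_{p^j}\cap\FF_{q^2}$. As $M-1$ is a power of $p$, our hypotheses give $g\ge1$ or $h<q^2$, and therefore $|V|>q$. It follows that $p^j$ is a power of $q^2$, contrary to \eqref{odd}.
\end{proof}

\begin{lemma}\label{nothermitian}
$F$ is not isomorphic to a Galois subfield contained in $\cH$.
\end{lemma}

\begin{proof}
In case (iii), $g_F\ge(M-1)/2$ exceeds the genus of $\cH$. In the other cases $|T|\ge4$. Suppose that $F$ has an $\FF_{q^2}$-maximal model, with Frobenius map $\Phi$. Then $\Phi$ acts as $-q$ on the Jacobian and commutes with $C$, since all automorphisms of the model are defined over $\FF_{q^2}$ \cite[Theorem 3.10]{GSY}.

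A function whose divisor is supported on a proper subset of $T$ is an eigenfunction of $C$ with a finite nonzero value at a fixed place. It therefore lies in $F_0$, and its divisor is divisible by $M$. For $P\in T$ the divisor $qP+(1-q)\Phi P-\Phi^2P$ is principal, so $\Phi P=P$ by \eqref{odd}. The principal divisors $(q+1)(P-P')$ then give $M\mid q+1$. As $M\nmid q^2-q+1$, we have $M>3$ and $q\notin\{5,7,11\}$.

A generator $\rho$ of $C$ has trace $2-|T|$ on the Tate module. By the Lefschetz formula, $\rho\Phi$ has $q^2+1+q(2-|T|)$ fixed points, and these include $T$. So $|T|\le q+1$. By \eqref{Trat} and \eqref{E}, $g=1$ and $\cH/F_0$ has a single ramified place. It is tame, of index $e$ say, and
\[
|T|=\frac{(e-1)(q^2-1)}{e(q-2)},\qquad \frac he\,(e-1)=(q+1)(q-2).
\]
The first equation gives $e\le q-1$ and $q-2\mid3(e-1)$, so $e\ge(q+1)/3$.

If the place is not below $L$, then $L$ is a secant and $e\mid q+1$. By Lemma \ref{weights}, $e\le(q+1)/M$, a contradiction. If it is below $L$, then $h/e\le q+1$. So $e=q-1$, $h=q^2-1$, and $L$ is a secant. The image of $\bar H$ in $\PGL(2,q)$ has order prime to $p$ and at least $(q^2-1)/\gcd(2,q-1)$. By Dickson's classification this forces $q\in\{5,7,11\}$, a contradiction.
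\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma:F\to F'$ be any isomorphism onto a Galois subfield, and identify the two fields by $\sigma$. Denote the data of $F'$ by primes. By Lemma \ref{nothermitian}, $C'\ne1$. By Proposition \ref{normal}, $C'\le N$, so $C'$ commutes with $C$ and $T'\subseteq T$.

If $C\not\le C'$, then $C$ induces on $F_0'$ a nontrivial group of odd order fixing $T'$ pointwise. The Hurwitz formula gives $|T'|\le g'+2$. This contradicts \eqref{Tbig} if $g'\ge1$, and $g_F>0$ if $g'=0$. So $C\le C'$, and $T=T'$ because $C'$ is semiregular outside $T'$. The same argument now gives $C'\le C$. Hence $\sigma(F_0)=F_0'$, and Propositions \ref{divisor} and \ref{lifting} apply.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (a), $F$ is not rational by \eqref{Trat} and \eqref{genus}. An exception has $q<q_0$ and $M\le2q^{10}$, so it is a Galois subfield of one of finitely many fields $\cH(\zeta)$.

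For (b), if $M\mid q^2-q+1$, then $F\subseteq\cH(\zeta)$ gives $2g_F-2\le(q^3+1)(q^2-2)$, so $2g_F<q^n$. If $g=0$ and $h\ge q^2$, then $|T|-2\le q$ by \eqref{E}, so $2g_F\le(m-1)q<q^n$. In all other cases (i) or (ii) applies.
\end{proof}

\section{Subfields that are not rigid}\label{examples}

The condition $M\nmid q^2-q+1$ is needed, since $\mathcal Y_{n,s}\cong\tilde{\mathcal Y}_{n,s}$ when it fails \cite{BDMZ}. It is not sufficient on its own.

\begin{example}
In $\cC_n$ let $\eta=y^q-y$ and $F=\K(\eta,\zeta)$, so that $\eta^q+\eta=\zeta^M$. This is a Galois subfield with $h=q^2$.

Let $M>3$ be an odd divisor of $q+1$, and take $n=M$. Then $M\mid m$ and $M\nmid q^2-q+1$. The field $F$ is isomorphic to the fixed field in $\cH$ of a subgroup of a full homology group, so $\Aut(F)$ is not solvable. Since $A$ is solvable, $F$ is not rigid. Thus the bound $h<q^2$ in (ii) is sharp.

Next let $q$ be even, $M=q^i+1$ with $i$ odd, and $n=iM$. Again $M\mid m$. If $c^q+c=1$, then
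\[
(\eta,\zeta)\mapsto(\eta+\zeta+\zeta^q+\dots+\zeta^{q^{i-1}}+c,\ \zeta+1)
\]
is an automorphism of $F$ that is not induced by $A$. So the condition on $M-1$ in (iii) cannot be dropped.
\end{example}

\begin{example}
Let $q=\ell^3$, $n=5$ and $M=(\ell^5+1)/(\ell+1)$. Then $M$ divides $m$ and is prime to $q^2-q+1$. In $\cC_5$, the function $t=-(y+y^{\ell^2}+y^{\ell^4})$ satisfies
\[
\zeta^M=t-t^{\ell^2}.
\]
In $\tilde\cC_5$ put $Y=1/(x+y)$, so that $u=Y^{q-q^2}(1-Y^{q^2-1})$ by \cite[Section 3]{BDMZ}. Let $j=\ell^2+\ell+1$ and $c=\ell^4+\ell^2+1$. Since $jM=q^2-q+c$, the function $t'=Y^c$ satisfies
\[
(\zeta Y^j)^M=t'-t'^{\,\ell^2}.
\]
Each of $\K(t,\zeta)$ and $\K(t',\zeta Y^j)$ contains the fixed field of the corresponding group $A$, so both are Galois subfields. Hence the GGS and BM function fields can have isomorphic non-rational Galois subfields with $M\nmid q^2-q+1$.
\end{example}

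\end{document}
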